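\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{\mathbf x}
\newcommand{\bq}{\mathbf q}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\vir}{\mathrm{vir}}
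\newcommand{\sun}{I^{(n-1)}_\circleddash}

\title[Sunset integrals by topological recursion]{Equal-mass sunset integrals
and local Gromov--Witten theory: a proof by topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the identity of Maennel and Vanhove between the
equal-mass $(n-1)$-loop sunset integral and the genus-zero one-point descendants
of $\Tot(K_{F_n})$, where $F_n\subset(\PP^1)^n$ is a smooth $(1,\ldots,1)$
hypersurface. We invoke no mirror theorem and no theorem on Gamma classes. For
$n\geq5$ the topological recursion relation is so overdetermined that, together
with the multiple-cover formula for a single line, it fixes all the invariants.
Smaller $n$ follow by restriction. The Feynman integral is evaluated by one
Hankel contour. The proof covers every $n\geq2$.
\end{abstract}

\maketitle

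\section{Introduction and statement of results}\label{sec:intro}

The sunset graphs form the basic family of Feynman integrals in which
Calabi--Yau periods occur at all loop orders~\cite{BFKNS}. Bloch, Kerr and
Vanhove~\cite{BKV} found that the two-loop integral encodes the Gromov--Witten
invariants of a local del Pezzo surface. Maennel and Vanhove~\cite{MV} have
recently proved a counterpart for three or more loops. The purpose of this paper
is to derive their theorem from the foundations of genus-zero Gromov--Witten
theory by an elementary argument.

Fix $n\geq2$. For $s<0$, the two-dimensional sunset integral with $n$ unit
masses is
\begin{equation}\label{eq:sunset}
 \sun(s)=\int_{\mathbb R_+^n}We^{sW}\,d\mu,\qquad
 W=\Bigl(\sum_{i=1}^nt_i^{-1}\Bigr)^{-1},\qquad
 d\mu=\prod_{i=1}^ne^{-t_i}\frac{dt_i}{t_i}.
\end{equation}
We keep the notation of~\cite{MV}. Thus $y=-1/s$, $\theta_y=y\,d/dy$, and
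\begin{equation}\label{eq:R}
 R=\log y+\sum_{D\geq1}\frac{(-y)^D}{D}\sum_{|\bd|=D}
 \binom{D}{d_1,\ldots,d_n}^{\!2},\qquad A=\theta_yR,\qquad Q=e^R .
\end{equation}
Let $p_1,\ldots,p_n$ be the hyperplane classes of $Y=(\PP^1)^n$, let
$H=\sum_ip_i$, and let $F_n\subset Y$ be a smooth hypersurface of class $H$.
Write $\varpi\colon X_n=\Tot(K_{F_n})\to F_n$ for the projection. For
$0\leq a\leq n-2$ put $\delta_a=H^{n-2-a}/(n-2-a)!$ and
\[
 N_{a,\beta}=\int_{[\Mbar_{0,1}(X_n,\beta)]^\vir}\psi^a\ev^*\varpi^*\delta_a,
 \qquad
 \Dcal_a^\Delta(Q)=\sum_{\beta>0}N_{a,\beta}\,Q^{H\cdot\beta},
\]
where $\beta$ runs over the nonzero effective classes in $H_2(F_n,\Z)$. Finally
let
\[
 G(t)=\sum_{k\geq0}\gamma_kt^k
 =\exp\Bigl(\sum_{r\geq1}\frac{2\zeta(2r+1)}{2r+1}\,t^{2r+1}\Bigr).
\]

\begin{theoremA}[{\cite[Theorem 10.1]{MV} for $n\geq4$}]
Let $n\geq2$. The series $\Dcal_a^\Delta$ converge near $Q=0$, and the identity
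\[
 \sun(s)=(-1)^{n-1}yA\sum_{k=0}^{n-1}(-1)^k\gamma_k\,\mathcal T_{n-1-k}(R,Q)
\]
holds between convergent logarithmic germs at $s=-\infty$. Here
$\theta_Q=Q\,d/dQ$ and
\[
 \mathcal T_j=\frac{n!}{j!}R^j
 -\sum_{a=0}^{j-2}\frac{(n-2-a)!}{(j-a-2)!}R^{j-a-2}\Dcal_a^\Delta
 -\sum_{a=0}^{j-1}\frac{(n-2-a)!}{(j-a-1)!}R^{j-a-1}\theta_Q\Dcal_a^\Delta .
\]
\end{theoremA}

The proof also gives the closed formula for the descendants. For $\bd\in\N^n$
and $D=|\bd|=\sum_id_i$, define the cohomology classes
\begin{equation}\label{eq:B}
 B_\bd=(-1)^D\,\frac{\prod_{r=0}^{D-1}(H+r)(H+r+1)}
 {\prod_{i=1}^n\prod_{r=1}^{d_i}(p_i+r)^2},\qquad
 I(y)=\sum_{\bd\in\N^n}B_\bd\,y^{D+H}.
\end{equation}
This is the series $I(y,z)$ of~\cite{MV} at $z=1$. It is symmetric in the $p_i$
and begins with $1+RH$, so $e^{-RH}I(y)=1+\sum_{j=2}^nK_j(y)H^j$ for some power
series $K_j$.

\begin{theoremB}[{\cite[Theorem 6.9]{MV} for $n\geq4$}]
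Let $n\geq2$. The map $y\mapsto Q$ has a holomorphic inverse $y(Q)$ near zero,
the $K_j$ converge near zero, and
\[
 \Dcal_a^\Delta(Q)=-\frac{n!}{(n-2-a)!}\,K_{a+2}(y(Q))\qquad(0\leq a\leq n-2).
\]
\end{theoremB}

The proof has three parts.
\begin{enumerate}
\item \emph{Geometry.} The invariants of $X_n$ are integrals of a class
$\Omega_\bd$ over the smooth stack of stable maps to $Y$. This class is
multiplicative on boundary divisors (Lemma~\ref{lem:Omega}), so the topological
recursion relation applies with the ordinary pairing of $Y$ and no equivariant
parameter.
\item \emph{Rigidity.} The multivariable version of $I$ satisfies $n$
differential equations of order two. By the recursion, any operator of order two
sends the Gromov--Witten series $J$ to a series whose first coefficients have
codimension at most two (Lemma~\ref{lem:second}). The first nonzero coefficient
of $J-I$ would therefore solve a small linear system, which has only the zero
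solution (Theorem~\ref{thm:mirror}).
\item \emph{Analysis.} Cauchy's formula writes~\eqref{eq:sunset} as an integral
of the $n$th power of the Bessel function $K_0$, in a form that can be
integrated term by term. The result is $I(y)$ with the factor $G(-H)$
(Theorem~\ref{thm:Gamma}).
\end{enumerate}

The intermediate identities are known; what is offered here is their proof.
The equality $I=J$ is an instance of the mirror theorem for sums of positive and
negative line bundles, which goes back to Givental~\cite{Givental} and
Lian--Liu--Yau~\cite{LLY} and is proved there by torus localization.
In~\cite{MV} it is deduced from the toric mirror theorem, quantum Riemann--Roch,
and an extension of the twisted theory of~\cite{CCIT} to two characteristic
classes. Theorem~\ref{thm:Gamma} is equivalent to a formula of
Iritani~\cite[Theorem 8]{Iritani}, in the form of~\cite[Theorem 9.7]{MV}; both
derivations rest on Iritani's Gamma-class theorem for oscillatory integrals.
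Mellin--Barnes derivations of the large-momentum expansion are given
in~\cite{Vanhove,Banana}. None of these results is used below.

Several ideas are borrowed. Determining genus-zero invariants from boundary
relations is the method of Kontsevich and Manin~\cite{KM}. The derivation of the
quantum differential equation from the recursion, including a twisted version on
the ambient space, is explained in~\cite[Sections 1--2]{Pan}. The
paper~\cite{MV2} uses the recursion to express the descendants of $X_4$ and
$X_5$ through their primary invariants, which it takes from the mirror theorem.
Here the recursion also determines the primary invariants, a use of it that we
have not seen for these targets. The passage from $X_n$ to $Y$, the encoding of
Bessel series by classes with $p_i^2=0$, and the evaluation of the Gamma factor
follow~\cite{MV}. The substitution in Lemma~\ref{lem:plane} is familiar from
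Bailey's reductions of Appell's function $F_4$~\cite{Bailey}. The further
theorems of~\cite{MV}, on integrality, univalence and endpoint values, are not
treated here.

Section~\ref{sec:scope} lists the quoted results.
Sections~\ref{sec:geometry}, \ref{sec:mirror} and~\ref{sec:analytic} carry out
the three parts, and Section~\ref{sec:assembly} deduces Theorems A and B.

\section{Conventions and quoted inputs}\label{sec:scope}

We work over $\C$. Put $L=\Oo_Y(H)$ and
\[
 \Rr=H^*(Y,\Q)=\Q[p_1,\ldots,p_n]/(p_1^2,\ldots,p_n^2),\qquad
 \Rr_+=(p_1,\ldots,p_n).
\]
The grading of $\Rr$ by polynomial degree is called \emph{codimension}, and
$\alpha^{(j)}$ is the part of $\alpha$ of codimension $j$. The word
\emph{degree} refers to $D=|\bd|$. The integral $\int_Y$ is the coefficient of
$p_1\cdots p_n$, so $\int_YH^n=n!$. Analytic functions of nilpotent classes are
defined by Taylor expansion. The coordinate vectors of $\N^n$ are $e_i$. We
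write $\pi$ and $f$ for a universal curve and map, and $e(\cdot)$ for the Euler
class.

Since $T_Y$ is globally generated, $M_{k,\bd}=\Mbar_{0,k}(Y,\bd)$ is a proper
Deligne--Mumford stack of dimension $n-3+k+2D$, smooth over the stack of
prestable curves. We use the following standard results.

\begin{proposition}[String, divisor and recursion relations
{\cite[Section 1.2]{Pan}}]\label{in:TRR}
Let $\bd\neq0$ and $k\geq1$, and let $\nu\colon M_{k+1,\bd}\to M_{k,\bd}$ forget
the last marking. Then
\[
 \nu_*\frac1{1-\psi_1}=\frac1{1-\psi_1},\qquad
 \nu_*\frac{\ev_{k+1}^*p_i}{1-\psi_1}=\frac{d_i+\ev_1^*p_i}{1-\psi_1}.
\]
On $M_{3,\bd}$, the class $\psi_1$ is the sum of the boundary divisors
$M_{2,\bd'}\times_YM_{3,\bd''}$ that separate the marking $1$ from the markings
$2,3$, over all $\bd'+\bd''=\bd$ with $\bd'\neq0$.
\end{proposition}

\begin{theorem}[Virtual classes]\label{in:vir}
Let $Z$ be a smooth quasi-projective variety.
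\begin{enumerate}
\item[(i)] {\rm\cite[Proposition 5.6 and Section 7]{BF}} If
$\Mbar_{0,1}(Z,\beta)$ is smooth over the stack of prestable curves and
$R^1\pi_*f^*T_Z$ is locally free, then its virtual class is the Euler class of
that bundle.
\item[(ii)] {\rm\cite{KKP}} Let $Z$ be projective, let $E$ be a globally
generated bundle on $Z$, and let $Z'$ be the smooth zero locus of a regular
section of $E$. Then, in the Chow group of $\Mbar_{0,1}(Z,\beta)$,
\[
 \sum_{\beta'\mapsto\beta}[\Mbar_{0,1}(Z',\beta')]^\vir
 =e(\pi_*f^*E)\cap[\Mbar_{0,1}(Z,\beta)]^\vir .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Aspinwall--Morrison formula {\cite{AM,Manin}}; see
{\cite[Section 9.2]{CK}}]\label{in:AM}
For $d\geq1$ and $V=R^1\pi_*f^*\Oo_{\PP^1}(-1)$, one has
$\int_{\Mbar_{0,0}(\PP^1,d)}e(V)^2=d^{-3}$.
\end{theorem}

This classical formula, usually proved by localization on
$\Mbar_{0,0}(\PP^1,d)$, is the only evaluation of a Gromov--Witten invariant
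that we quote.

\section{Stable maps and the twisting class}\label{sec:geometry}

Let $f\colon C\to Y$ be a genus-zero stable map of degree $D>0$. The bundle
$f^*L$ is globally generated, so it has no $H^1$. A section of $f^*L^{-1}$ is
zero on the noncontracted components and constant on the others, so it is zero.
By Riemann--Roch and base change,
\[
 E_+=\pi_*f^*L,\qquad E_-=R^1\pi_*f^*L^{-1}
\]
are vector bundles on $M_{k,\bd}$ of ranks $D+1$ and $D-1$, and
$\pi_*f^*L^{-1}=0$ in every family. Define the class of codimension $2D$
\[
 \Omega_\bd=-e(E_+)\,e(E_-)\quad(\bd\neq0),\qquad\Omega_0=1 .
\]

\begin{lemma}\label{lem:Omega}
The classes $\Omega_\bd$ pull back to one another under forgetful maps. For
$\bd\neq0$, the class $\Omega_\bd$ is divisible by $\ev_1^*H$. On a boundary
divisor with degrees $\bd'$ and $\bd''$ it restricts to
$\Omega_{\bd'}\Omega_{\bd''}$.
\end{lemma}
\begin{proof}
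A rational subcurve on which $f$ is constant can be collapsed, or cut off if it
is a tail, without changing the cohomology of $f^*L^{\pm1}$. This proves the
first claim, and the third when $\bd'$ or $\bd''$ is zero. The second claim
follows from the surjection $E_+\to\ev_1^*L$. When $\bd'$ and $\bd''$ are both
nonzero, let $\ev$ be evaluation at the node. Normalizing the node gives exact
sequences
\[
 0\to E_+\to E_+'\oplus E_+''\to\ev^*L\to0,\qquad
 0\to\ev^*L^{-1}\to E_-\to E_-'\oplus E_-''\to0 .
\]
Hence $e(E_+)\ev^*H=e(E_+')e(E_+'')$ and $e(E_-)=-\ev^*H\,e(E_-')e(E_-'')$.
Therefore $e(E_+)e(E_-)=-\Omega_{\bd'}\Omega_{\bd''}$.
\end{proof}

Put $J_0=1$ and, using $\ev\colon M_{1,\bd}\to Y$,
\begin{equation}\label{eq:Jd}
 J_\bd=\ev_*\frac{\Omega_\bd}{1-\psi}\qquad(\bd\neq0).
\end{equation}
The fibers of $\ev$ have dimension $2D-2$, so $\psi^a$ contributes the part
$J_\bd^{(a+2)}$. With Lemma~\ref{lem:Omega}, this shows that $J_\bd\in H\Rr_+$
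for $\bd\neq0$.

\begin{proposition}[Virtual reduction]\label{prop:reduction}
For $0\leq a\leq n-2$,
\[
 \Dcal_a^\Delta(Q)=-\sum_{\bd\neq0}Q^{|\bd|}\int_Y\delta_aJ_\bd .
\]
\end{proposition}
\begin{proof}
Let $Z=\Tot(L^{-1})$ and $\bd\neq0$. A map to $Z$ is a map $f$ to $Y$ together
with a section of $f^*L^{-1}$. That section vanishes, so
$\Mbar_{0,1}(Z,\bd)=M_{1,\bd}$. On the zero section $T_Z=T_Y\oplus L^{-1}$, and
Theorem~\ref{in:vir}(i) gives the virtual class $e(E_-)$.

By adjunction $K_{F_n}=L^{-1}|_{F_n}$. Thus $X_n\subset Z$ is cut out by a
section of the pullback of $L$. Apply Theorem~\ref{in:vir}(ii) to this section
on the compactification $\PP(\Oo_Y\oplus L^{-1})$ of $Z$, and restrict to the
open substack of maps with image in $Z$. We obtain
\[
 \sum_{\beta\mapsto\bd}[\Mbar_{0,1}(X_n,\beta)]^\vir
 =e(E_+)e(E_-)\cap[M_{1,\bd}]=-\Omega_\bd\cap[M_{1,\bd}].
\]
Integrate $\psi^a\ev^*\delta_a$, and note that $\delta_a$ pairs only with
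$J_\bd^{(a+2)}$.
\end{proof}

\section{The mirror identity by rigidity}\label{sec:mirror}

\subsection{The two series}
Take formal variables $x_1,\ldots,x_n$, and put $\bx^p=\prod_i(1+p_i\log x_i)$,
$\theta_i=x_i\partial_{x_i}$ and $\Theta=\sum_i\theta_i$. Define
\[
 I=\bx^p\sum_\bd B_\bd\,\bx^\bd,\qquad
 g=\sum_{\bd\neq0}(-1)^D\frac{D!\,(D-1)!}{\prod_id_i!^2}\,\bx^\bd,\qquad
 Q_i=x_ie^g .
\]
The $Q_i$ are again formal coordinates, and $\bQ^p=e^{gH}\bx^p$. By~\eqref{eq:B},
$\sum_\bd B_\bd\bx^\bd\equiv1+gH$ modulo $H\Rr_+$. We may therefore compare
\[
 I=\bQ^p\sum_\bd I_\bd\,\bQ^\bd\qquad\text{and}\qquad
 J=\bQ^p\sum_\bd J_\bd\,\bQ^\bd,
\]
where $I_0=J_0=1$ and $I_\bd,J_\bd\in H\Rr_+$ for $\bd\neq0$. Both series are
invariant under simultaneous permutations of the $p_i$ and the $Q_i$.

The relations $(d_i+1+p_i)^2B_{\bd+e_i}=-(D+H)(D+H+1)B_\bd$ and $p_i^2=0$ say that
\begin{equation}\label{eq:box}
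 \square_iI=0,\qquad\square_i=\theta_i^2+x_i\,\Theta(\Theta+1).
\end{equation}
Put $\vartheta_i=Q_i\partial_{Q_i}$. Since
$\theta_i=\vartheta_i+(\theta_ig)\sum_j\vartheta_j$, the operator $\square_i$
has order two in the $\vartheta_j$, has coefficients in $\Q[[\bQ]]$, and reduces
to $\vartheta_i^2$ at $\bQ=0$.

\subsection{Second derivatives of the Gromov--Witten series}

\begin{lemma}\label{lem:second}
Let $P$ be an operator of order at most two in the $\vartheta_j$, with
coefficients in $\Q[[\bQ]]$. If $\bQ^{-p}PJ$ has no terms of degree less than
$m$, then its coefficients of degree $m$ have no part of codimension greater
than two.
\end{lemma}
\begin{proof}
Define linear maps $S_\bd\colon\Rr\to\Rr$, with $S_0=\mathrm{id}$, and classes
$C_{ij,\bd}\in\Rr$ by
\[
 S_\bd(\alpha)=\ev_{1*}\frac{\Omega_\bd\,\ev_2^*\alpha}{1-\psi_1}
 \ \text{ on }M_{2,\bd},\qquad
 C_{ij,\bd}=\ev_{1*}\bigl(\Omega_\bd\,\ev_2^*p_i\,\ev_3^*p_j\bigr)
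 \ \text{ on }M_{3,\bd}.
\]
As $\dim M_{3,\bd}=n+2D$, each $C_{ij,\bd}$ has codimension two. For $\bd\neq0$,
the string and divisor relations give $J_\bd=S_\bd(1)$,
$(d_i+p_i)J_\bd=S_\bd(p_i)$ and
\[
 (d_i+p_i)(d_j+p_j)J_\bd
 =\ev_{1*}\frac{\Omega_\bd\,\ev_2^*p_i\,\ev_3^*p_j}{1-\psi_1}
 =\sum_{\bd'+\bd''=\bd}S_{\bd'}(C_{ij,\bd''}).
\]
For the last equality, write $\frac1{1-\psi_1}=1+\frac{\psi_1}{1-\psi_1}$. The
first summand gives the term $\bd'=0$. In the second, replace the numerator by
the boundary divisors of Proposition~\ref{in:TRR} and split $\Omega_\bd$ by
Lemma~\ref{lem:Omega}.

With $S=\sum_\bd\bQ^\bd S_\bd$ and $C_{ij}=\sum_\bd\bQ^\bd C_{ij,\bd}$, where
$C_{ij,0}=p_ip_j$, these identities read
\[
 J=\bQ^pS(1),\qquad\vartheta_iJ=\bQ^pS(p_i),\qquad
 \vartheta_i\vartheta_jJ=\bQ^pS(C_{ij}).
\]
Hence $\bQ^{-p}PJ=S(\alpha)$ for a series $\alpha$ whose coefficients have no
part of codimension greater than two. Since $S=\mathrm{id}+O(\bQ)$, the terms of
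lowest degree in $S(\alpha)$ are those of $\alpha$.
\end{proof}

\subsection{Curve classes supported on two factors}

\begin{lemma}\label{lem:plane}
Let $n\geq3$.
\begin{enumerate}
\item[(a)] If $\bd=d_1e_1+d_2e_2\neq0$, then the monomial $p_1p_2$ occurs in
neither $I_\bd$ nor $J_\bd$.
\item[(b)] If $\bd=de_1\neq0$, then $I_\bd^{(2)}=J_\bd^{(2)}=-(H-p_1)^2/d^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The series $J$.} The coefficient in (a) is
$\int_{M_{1,\bd}}\Omega_\bd\,\ev^*(p_3\cdots p_n)$. The last $n-2$ coordinates
of $f$ are constant on the curve. The integrand is thus pulled back from
$M_{0,\bd}$, which has smaller dimension, and the integral is zero.

In (b) we have $M_{1,\bd}=\Mbar_{0,1}(\PP^1,d)\times(\PP^1)^{n-1}$ and
$L=\Oo(1)\boxtimes L'$, with $c_1(L')=H-p_1$. Here $E_-=V\otimes L'^{-1}$, and
the sequence $0\to\Oo(-1)\to\Oo^{\oplus2}\to\Oo(1)\to0$ on $\PP^1$ gives
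$0\to L'^{\oplus2}\to E_+\to V\otimes L'\to0$. Hence
\[
 J_\bd^{(2)}=-(H-p_1)^2\,\ev_*\bigl(e(V\otimes L')\,e(V\otimes L'^{-1})\bigr).
\]
The pushforward has codimension zero, so it can be computed on a fiber of $\ev$,
where $L'$ is trivial. It equals
$\int_{\Mbar_{0,1}(\PP^1,d)}e(V)^2\ev^*p_1=d\cdot d^{-3}$, by the divisor
relation and Theorem~\ref{in:AM}.

\emph{The series $I$.} Introduce coordinates $q_1,\ldots,q_n$ by
\[
 x_k=q_k/\sigma,\qquad\sigma=(1-q_1)(1-q_2),
\]
and put $u_i=q_i/(1-q_i)$ for $i=1,2$. Then
\begin{gather*}
 x_1=u_1(1+u_2),\qquad x_2=u_2(1+u_1),\\
 q_1\partial_{q_1}=\theta_1+u_1\Theta,\qquad q_1\partial_{q_1}u_1=u_1(1+u_1).
\end{gather*}
Let $\bar\theta=\theta_3+\cdots+\theta_n$. Using
$2\theta_1\Theta=\theta_1^2+\Theta^2-(\theta_2+\bar\theta)^2$ and
$(1+u_1)x_1-u_1x_2=u_1(1+u_1)$, we find
\begin{align*}
 (q_1\partial_{q_1})^2
 &=\theta_1^2+2u_1\theta_1\Theta+u_1^2\Theta^2+u_1(1+u_1)\Theta\\
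 &=(1+u_1)\square_1-u_1\square_2-u_1\bar\theta\,(2\theta_2+\bar\theta).
\end{align*}
Now work modulo $x_3,\ldots,x_n$, where $\bar\theta$ acts as
$\bar p=p_3+\cdots+p_n$. By~\eqref{eq:box},
\begin{equation}\label{eq:plane}
 (q_1\partial_{q_1})^2I=-u_1\,\bar p\,(2\theta_2+\bar p)\,I .
\end{equation}
The same holds with $1$ and $2$ exchanged. The left side multiplies the
coefficient of $\bq^{\bd+p}$ by $(d_1+p_1)^2$, which is invertible if $d_1>0$.
So every nonconstant coefficient of $\bq^{-p}I$ is divisible by $\bar p$.

The part of $\bq^{-p}I$ of codimension one is $(g-\log\sigma)H$. As $H$ is not a
multiple of $\bar p$, this forces $g=\log\sigma$. Thus $\bq^{\bd+p}=\bQ^{\bd+p}$
modulo $x_3,\ldots,x_n$. The classes $I_\bd$ in (a) are therefore divisible by
$\bar p$, which proves (a).

For (b), reduce~\eqref{eq:plane} modulo $x_2$ as well. Then $\theta_2$ acts as
$p_2$, and $\bar p(2p_2+\bar p)=(H-p_1)^2$. Since $u_1=\sum_{r\geq1}q_1^r$, we get
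\[
 (d+p_1)^2I_{de_1}=-(H-p_1)^2\sum_{r=0}^{d-1}I_{re_1}.
\]
The part of codimension two is $d^2I_{de_1}^{(2)}=-(H-p_1)^2$.
\end{proof}

\subsection{The rigidity argument}

\begin{theorem}\label{thm:mirror}
For every $n\geq2$ one has $I=J$.
\end{theorem}
\begin{proof}
If $d_n=0$, then setting $p_n=0$ in $I_\bd$ and $J_\bd$ gives the corresponding
classes for $(\PP^1)^{n-1}$. For $I$ this is visible in the definition. For $J$
it holds because $M_{1,\bd}$ is the product of the stack for $(\PP^1)^{n-1}$
with $\PP^1$. So the theorem for $n$ implies the theorem for $n-1$, and we may
assume $n\geq5$.

Suppose that $I\neq J$, and choose $\bd$ of least degree with
$\Delta=J_\bd-I_\bd\neq0$. Then $\bd\neq0$ and $\Delta\in H\Rr_+$. Write
\[
 \Delta^{(2)}=H\sum_k\eta_kp_k=\sum_{k<l}(\eta_k+\eta_l)\,p_kp_l,\qquad\eta_k\in\Q .
\]
By~\eqref{eq:box}, $\square_iJ=\square_i(J-I)$. This series has no terms of
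degree less than $D$, and its coefficient of $\bQ^{\bd+p}$ is
$(d_i+p_i)^2\Delta$. By Lemma~\ref{lem:second}, that coefficient equals its part
$d_i^2\Delta^{(2)}$ of codimension two. Consequently
\begin{equation}\label{eq:key}
 \Delta=\Bigl(1-\frac{2p_i}{d_i}\Bigr)\Delta^{(2)}\qquad\text{whenever }d_i>0 .
\end{equation}
We reach a contradiction by showing that $\Delta^{(2)}=0$.

If only one $d_i$ is positive, this is Lemma~\ref{lem:plane}(b). Otherwise take
$i\neq j$ with $d_i,d_j>0$. By~\eqref{eq:key},
\[
 \Bigl(\frac{p_i}{d_i}-\frac{p_j}{d_j}\Bigr)\sum_{k<l}(\eta_k+\eta_l)\,p_kp_l=0 .
\]
For distinct $k,l\notin\{i,j\}$, the coefficient of $p_ip_kp_l$ gives
$\eta_k+\eta_l=0$. There are at least three indices outside $\{i,j\}$, so
$\eta_k=0$ for all of them. The coefficient of $p_ip_jp_k$ then gives
$d_i\eta_i=d_j\eta_j$.

If three or more entries of $\bd$ are positive, each index lies outside some
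such pair $\{i,j\}$, and all $\eta_k$ vanish. If exactly two are positive,
Lemma~\ref{lem:plane}(a) gives $\eta_i+\eta_j=0$. Together with
$d_i\eta_i=d_j\eta_j$, this forces $\eta_i=\eta_j=0$.
\end{proof}

\section{The Feynman integral and its Gamma factor}\label{sec:analytic}

The sum of the absolute values of the coefficients is a submultiplicative norm
on $\Rr$. In this norm $\|H+r\|=r(1+n/r)$ and $\|(p_i+r)^{-2}\|=r^{-2}(1+2/r)$
for $r\geq1$. Hence $\|B_\bd\|$ is at most a polynomial in $D$ times
$(D!/\prod_id_i!)^2\leq n^{2D}$. So the power series $y^{-H}I(y)$ converges for
$|y|<n^{-2}$.

\begin{theorem}\label{thm:Gamma}
For $0<y\leq(4n)^{-2}$,
\[
 \sun(-1/y)=(-1)^{n-1}\,y\,\theta_y\int_YG(-H)\,I(y).
\]
\end{theorem}
\begin{proof}
Let $\kappa(w)=2K_0(2\sqrt w)$ on $\C\setminus(-\infty,0]$, where $K_0$ is the
modified Bessel function. Its integral and series
representations~\cite[10.32.10, 10.31.2]{DLMF} are
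\[
 \kappa(w)=\int_0^\infty e^{-t-w/t}\,\frac{dt}t\quad(w>0),\qquad
 \kappa(w)=-\sum_{d\geq0}\frac{w^d}{d!^2}
 \Bigl(\log w-2\frac{\Gamma'(d+1)}{\Gamma(d+1)}\Bigr).
\]
The $d$th summand is the coefficient of $p$ in $w^{d+p}/\Gamma(1+d+p)^2$. Taking
$n$th powers gives $\kappa(w)^n=\int e^{-w/W}d\mu$ for $w>0$, and
\begin{equation}\label{eq:kappa}
 \kappa(w)^n=(-1)^n\sum_\bd\int_Y\frac{w^{D+H}}{\prod_i\Gamma(1+d_i+p_i)^2}.
\end{equation}
Since $|\Gamma'(d+1)/\Gamma(d+1)|\leq d+1\leq4^d$, the absolute values of the
terms of~\eqref{eq:kappa} add up to at most $(2+|\log w|)^ne^{4n\sqrt{|w|}}$.
For $w=y\rho v$ with $\rho>0$, the hypothesis on $y$ bounds this by
\begin{equation}\label{eq:majorant}
 \bigl(2+|\log(y\rho v)|\bigr)^ne^{(\rho+|v|)/2}.
\end{equation}
Also $\int W\,d\mu\leq\Gamma(1/n)^n$, because $W\leq(t_1\cdots t_n)^{1/n}$.

Put $s=-1/y$. For $v>0$, Tonelli's theorem gives
\begin{equation}\label{eq:Stieltjes}
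 y\int_0^\infty e^{-\rho}\kappa(y\rho v)^n\,d\rho=\int\frac{W\,d\mu}{v-sW}.
\end{equation}
By the two bounds, both sides are holomorphic in $v\in\C\setminus(-\infty,0]$,
so they agree there.

Let $\mathcal C$ be the Hankel contour of points at distance $1$ from
$(-\infty,0]$, oriented counterclockwise. On it, $|v-sW|\geq1$ and
$|e^v|\leq e^{2-|v|}$. Multiply~\eqref{eq:Stieltjes} by $e^v/2\pi\mathrm i$ and
integrate over $\mathcal C$. On the right, Fubini's theorem and the residue at
$v=sW$ give $\int We^{sW}d\mu$. Thus
\[
 \sun(s)=\frac y{2\pi\mathrm i}\int_{\mathcal C}\int_0^\infty
 e^{v-\rho}\,\kappa(y\rho v)^n\,d\rho\,dv .
\]
By~\eqref{eq:majorant}, we may insert~\eqref{eq:kappa} and integrate term by
term. Euler's and Hankel's integrals~\cite[5.2.1, 5.9.2]{DLMF} give, for $b=D+H$,
\[
 \frac1{2\pi\mathrm i}\int_{\mathcal C}\int_0^\infty
 e^{v-\rho}(y\rho v)^b\,d\rho\,dv
 =\frac{\Gamma(1+b)}{\Gamma(-b)}\,y^b
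 =-\theta_y\Bigl(\frac{\Gamma(1+b)}{\Gamma(1-b)}\,y^b\Bigr).
\]
The functional equation of $\Gamma$ shows that
\[
 \frac{\Gamma(1+D+H)}{\Gamma(1-D-H)\prod_i\Gamma(1+d_i+p_i)^2}
 =\frac{\Gamma(1+H)}{\Gamma(1-H)\prod_i\Gamma(1+p_i)^2}\,B_\bd .
\]
Finally, $\log\Gamma(1+t)=-\gamma_Et+\sum_{k\geq2}\zeta(k)(-t)^k/k$, where
$\gamma_E$ is Euler's constant. Hence $\prod_i\Gamma(1+p_i)^2=e^{-2\gamma_EH}$
and $\Gamma(1+H)/\Gamma(1-H)=e^{-2\gamma_EH}G(-H)$. The factor in front of
$B_\bd$ is therefore $G(-H)$, and summing over $\bd$ proves the theorem.
\end{proof}

\section{The descendant assembly}\label{sec:assembly}

Set $x_1=\cdots=x_n=y$. Then $\log y+g$ is the function $R$ of~\eqref{eq:R}, all
the $Q_i$ equal $Q$, and Theorem~\ref{thm:mirror} becomes
\begin{equation}\label{eq:diagonal}
 I(y)=e^{RH}\Bigl(1+\sum_{\bd\neq0}Q^{|\bd|}J_\bd\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem B]
The series $y^{-H}I(y)$ converges near zero, and its part of codimension one is
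$gH$. So $g$ and the $K_j$ converge, and $Q=y+O(y^2)$ has a holomorphic inverse.
By~\eqref{eq:diagonal}, $\sum_{\bd\neq0}Q^{|\bd|}J_\bd=\sum_{j=2}^nK_jH^j$. Pair
this with $\delta_a$ and apply Proposition~\ref{prop:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The $\Dcal_a^\Delta$ converge by Theorem B. For $0\leq j\leq n-1$, expand the
exponential in~\eqref{eq:diagonal} and use Proposition~\ref{prop:reduction}:
\[
 \int_YH^{n-1-j}I(y)=\frac{n!}{(j+1)!}R^{j+1}
 -\sum_{a=0}^{j-1}\frac{(n-2-a)!}{(j-a-1)!}R^{j-a-1}\Dcal_a^\Delta(Q).
\]
Since $\theta_QR=1$, applying $\theta_Q$ to the right side gives $\mathcal T_j$.
Moreover $\theta_y=A\,\theta_Q$, and $\int_YH^nI(y)=n!$ is constant. Therefore
\[
 \theta_y\int_YG(-H)\,I(y)=A\sum_{k=0}^{n-1}(-1)^k\gamma_k\,\mathcal T_{n-1-k}.
\]
Theorem~\ref{thm:Gamma} now gives the identity for small $y>0$. Its right side
is a polynomial in $\log y$ with coefficients holomorphic at $y=0$, as required.
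\end{proof}

\begin{remark}[Two checks of signs]
For $n=2$ one has $\Dcal_0^\Delta=0$, $y=Q/(1-Q)^2$ and $A=(1+4y)^{-1/2}$.
Theorem A gives $-2yA\log Q$, which is the one-loop integral
$\int_0^1du/(1-su(1-u))$. For $n\geq4$, the last recursion in the proof of
Lemma~\ref{lem:plane} gives $J_{e_1}=-(H-p_1)^2(1-2p_1)$. Hence
$N_{0,e_1}=(n-1)(n-2)$ and $N_{1,e_1}=-2(n-1)(n-2)$, in agreement with the count
of lines in~\cite[Section 12]{MV}.
\end{remark}

\end{document}
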